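# A Full Complexity Classification of the Six-Vertex Model on the Square Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the complexity of the six-vertex model on rectangles of the square lattice. The same six weights sit at every vertex, and the boundary arrows are the only input. For *every* choice of algebraic weights, the partition function is either (1) computable in P-time, which happens when a weight is zero or the free-fermion condition holds, or (2) #P-hard. In (2), hardness persists when three sides carry the domain wall boundary condition. In particular, counting monotone triangles with a bottom row given in unary is #P-complete. We also prove that the entries of powers of the Heisenberg XXZ Hamiltonian are #P-hard to compute for every nonzero algebraic anisotropy. The proof interpolates to boundary conditions that do not physically exist. These encode an arbitrary graph by chords that interact only where they cross.

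## 1 Introduction

The six-vertex model goes back to Pauling's study of the entropy of ice [22]. Each edge of the square lattice carries an arrow, and exactly two arrows point into each vertex. The six local configurations have weights $a_1,a_2,b_1,b_2,c_1,c_2$. The partition function is the sum, over all global configurations, of the product of the local weights.

It is the standard example of an *exactly solvable* model. Lieb [18] solved it on the torus by the Bethe ansatz (see also [2]). On a square with Korepin's domain wall boundary [15], the partition function is Izergin's determinant [14], which Kuperberg [17] used to count alternating sign matrices. Determinants remain available when one side is summed over freely [12]. For an arbitrary *prescribed* side there is Fischer's operator formula [9, 10], but it expands into exponentially many terms.

Complexity theory has approached the model by letting the graph vary. There are complete classifications on 4-regular graphs [6] and on planar 4-regular graphs [5]. Cai, Fan, Shao and Tang [4] extended the planar classification to the eight-vertex model, and on general graphs all complex Boolean Holant problems are now classified [19].

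The hard instances in these theorems are built by choosing the graph, and the lattice leaves no such choice. Related hardness results need freedom of some other kind: the choice of a subgraph of the grid [8], a specially designed tile set and region [21], or adjustable particle velocities and postselection [1]. On a uniform rectangle nothing in the interior can be programmed, and integrability might be expected to help. This leaves a basic question: *Can the six-vertex model on the square lattice be evaluated efficiently for every boundary condition, and if not, for which weights can it?*

In this paper we give a complete answer. The problem is in P-time if some weight is zero or if $a_1a_2+b_1b_2=c_1c_2$. For all other weights it is #P-hard, even if only one side of the rectangle varies. Thus, unless FP = #P, Izergin's determinant has no efficiently computable extension to an arbitrary top boundary outside these cases. To our knowledge, no hardness result was previously known for this model on a uniform rectangle. The dividing line differs from the one for planar graphs. For example, generic five-vertex weights are hard on planar graphs [5] and easy here.

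The method combines two ideas. The first resembles the principle behind conformal lattice interpolation [4, Section 2.4]: repeating a block many times gives access to parameter values that no gadget realizes. There the block has a diagonalizable transfer matrix, and the accessible values are governed by multiplicative relations among its eigenvalues. Here the block is a column with empty top and bottom edges, and the dependence on the number of repetitions is polynomial. So we may place the boundary arrows at non-integer positions, out of order, and on top of one another. The polynomial extension itself is due to Fischer, and was studied outside its natural range in [11].

The second idea resembles the non-local reduction of [4, Section 4.2], which carries a non-planar graph through a planar model on curves that interact where they cross. Our curves are chords, each joining two boundary arrows that have been moved to nearly the same position. The new step is to show that the cubic term of the two-body scattering phase makes crossing chords interact. A single coefficient of the partition function then counts the perfect matchings of an arbitrary graph.

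The reduction uses only the form of the scattering phase. It therefore also applies to the Heisenberg chain and to Hall–Littlewood polynomials.

## 2 Preliminaries

All weights are fixed algebraic numbers, and we compute exactly in a number field $\mathbb F$ containing them. Reductions are polynomial-time Turing reductions. The only hardness result we use is Valiant's theorem [24] that computing the number $\operatorname{pm}(G)$ of perfect matchings of a simple graph $G$ is #P-hard.

### 2.1 Definitions and notations

Consider a rectangle with $n$ rows, numbered upward, and $m$ columns, numbered to the right. Each vertex has a west, south, east and north edge, denoted by $\mathsf w,\mathsf s,\mathsf e,\mathsf n$. An edge has value 1, or is *occupied*, if its arrow points right or up. The allowed local configurations are those with $\mathsf w+\mathsf s=\mathsf e+\mathsf n$:

| $\mathsf{w\,s\,e\,n}$ | 0000 | 1111 | 0101 | 1010 | 1001 | 0110 |
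|---|---|---|---|---|---|---|
| weight | $a_1$ | $a_2$ | $b_1$ | $b_2$ | $c_1$ | $c_2$ |

Write $\mathbf w$ for the list of six weights. A *boundary condition* assigns values to the $2(m+n)$ dangling edges.

- $\operatorname{Lattice}(\mathbf w)$ is the problem of computing the partition function, given a boundary condition as a string of length $2(m+n)$.
- $\operatorname{Wall}(\mathbf w)$ is its restriction to boundary conditions in which all left edges are occupied and all bottom and right edges are empty.

An instance of $\operatorname{Wall}(\mathbf w)$ with a valid configuration is given by $m$ and the columns $y_1<\dots<y_n$ of its occupied top edges. We call $y\in\mathbb Z^n$ *admissible* if $1\le y_1<\dots<y_n$. These coordinates are always in unary.

We use two symmetries. Complementing all edges exchanges $a_1\leftrightarrow a_2$, $b_1\leftrightarrow b_2$ and $c_1\leftrightarrow c_2$. Reflecting left to right and complementing the horizontal edges exchanges $a_1\leftrightarrow b_2$ and $a_2\leftrightarrow b_1$. Neither changes the complexity of $\operatorname{Lattice}(\mathbf w)$.

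### 2.2 Frontiers and waves

Assume $a_1=1$. Process the vertices row by row from the bottom, and from left to right in each row. We maintain an ordered list of $m+n$ edges, called the *frontier*. Initially it consists of the left edges from top to bottom, followed by the bottom edges from left to right. Processing a vertex replaces its consecutive entries $(\mathsf w,\mathsf s)$ by $(\mathsf n,\mathsf e)$.

A *wave* is a function $F$ on the edges such that at every vertex
$$F(\mathsf n)=c_1F(\mathsf w)+b_1F(\mathsf s),\qquad F(\mathsf e)=b_2F(\mathsf w)+c_2F(\mathsf s).\tag{1}$$
It is determined by its values on the initial frontier, and these are arbitrary. Let $s_1,\dots,s_q$ be the occupied edges of the initial frontier, in order. Let $F_i$ be the wave whose initial values are the indicator function of $s_i$.

For frontier edges $p=(p_1,\dots,p_q)$, in order, let $\Psi(p)$ be the total weight of the configurations of the processed vertices in which exactly these frontier edges are occupied. Initially $\Psi(p)=\delta_{p,s}$. When a vertex is processed, $\Psi$ changes as follows.

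- **(R0)** If $p$ contains neither $\mathsf n$ nor $\mathsf e$, then $\Psi(p)$ is unchanged.
- **(R1)** If $p$ contains exactly one of them, then $\Psi$ obeys (1) in that argument.
- **(R2)** If $p$ contains both, then $\Psi(\dots,\mathsf n,\mathsf e,\dots)=a_2\Psi(\dots,\mathsf w,\mathsf s,\dots)$.

These rules determine $\Psi$. The partition function is a value of $\Psi$ on the last frontier, or is 0 if that frontier does not have $q$ occupied edges.

### 2.3 Polynomial interpolation

Throughout, $\mathcal R$ is a commutative $\mathbb Q$-algebra. We need $\mathcal R=\mathbb F$ for the main theorem, and a ring of truncated power series in Appendix A.

**Lemma 2.1.** *Let $P\in\mathcal R[y_1,\dots,y_n]$ have degree at most $d$. Let $v_1,\dots,v_5\in\mathbb Z^n$ have entries of absolute value at most $B$. The coefficients of the polynomial $P(\xi_1v_1+\dots+\xi_5v_5)$ are rational linear combinations of the values of $P$ at $(d+1)^6$ admissible points. The points, in unary, and the combinations are computable in time polynomial in $n$, $d$ and $B$.*

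*Proof.* Let $v_0=(1,2,\dots,n)$. The polynomial $P(\xi_0v_0+\dots+\xi_5v_5)$ has degree at most $d$ in each of six variables. Let $\xi_1,\dots,\xi_5$ range over $\{0,\dots,d\}$, and let $\xi_0$ range over $\{10dB+1,\dots,10dB+d+1\}$. The contribution of $v_1,\dots,v_5$ to any coordinate is at most $5dB$ in absolute value, so all these points are admissible. Interpolate on this grid, and then set $\xi_0=0$. ∎

### 2.4 Kernels

Let $\partial_i=\partial/\partial y_i$, and let $E_i$ be the shift $y_i\mapsto y_i+1$. On polynomials, $E_i=e^{\partial_i}$. Let $V(y)=\prod_{i<j}(y_j-y_i)$.

A *kernel* is a polynomial $K(z_1,z_2)=k_0+k_1z_1+k_2z_2+k_3z_1z_2$ over $\mathcal R$ with $K(1,1)=1$. Define
$$P_K(y)=\prod_{1\le i<j\le n}K(E_i,E_j)\;V(y),\qquad \gamma=\frac{k_1-k_2}{2},\qquad \kappa=\frac{(k_0k_3-k_1k_2)(k_2-k_1)}{2}.$$
The degree of $P_K$ is at most $\binom n2$. Let $\omega\in\mathbb Z^n$ have entries $\omega_i=n+1-2i$.

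**Lemma 2.2.** *We have $P_K(y-\gamma\omega)=e^{\mathcal H}V(y)$ for a formal power series $\mathcal H$ in $\partial_1,\dots,\partial_n$ with the following properties.*

- **(H1)** *It has no constant term, no linear term, and no term $\partial_i\partial_j$ with $i\ne j$.*
- **(H2)** *Each monomial involves at most two of the variables.*
- **(H3)** *For $i\neq j$, the coefficient of $\partial_i^2\partial_j$ is $\kappa\operatorname{sgn}(j-i)$.*

*Proof.* Write $\log K(e^u,e^v)=h^+(u,v)+h^-(u,v)$, with $h^+$ symmetric and $h^-$ antisymmetric. The operator $\sum_{i<j}h^+(\partial_i,\partial_j)$ is symmetric in all variables and has no constant term. It maps $V$ to an antisymmetric polynomial of degree less than $\binom n2$, which must be 0. Hence
$$P_K=\exp\Big(\sum_{i<j}h^-(\partial_i,\partial_j)\Big)V .$$

Put $\epsilon_1=e^u-1$, $\epsilon_2=e^v-1$, $\alpha=k_1+k_3$ and $\beta=k_2+k_3$. Since $K(1,1)=1$, we have $k_3-\alpha\beta=k_0k_3-k_1k_2$ and
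$$K(e^u,e^v)=(1+\alpha\epsilon_1)(1+\beta\epsilon_2)+(k_3-\alpha\beta)\epsilon_1\epsilon_2 .$$
Therefore, up to terms of degree at least 4,
$$\log K(e^u,e^v)=\log(1+\alpha\epsilon_1)+\log(1+\beta\epsilon_2)+(k_3-\alpha\beta)\,\epsilon_1\epsilon_2(1-\alpha\epsilon_1-\beta\epsilon_2).$$
The linear part of $h^-$ is thus $\gamma(u-v)$. Its terms of degree at most 3 that involve both variables are $\kappa(u^2v-uv^2)$. The linear parts sum to $\gamma\sum_i\omega_i\partial_i$, which generates translation by $\gamma\omega$. Let $\mathcal H$ be the sum of the remaining terms. ∎

For a polynomial $f(\eta_1,\dots,\eta_n)$, write $\langle f\rangle=(\mathcal Hf)(0)$, where $\mathcal H$ differentiates in $\eta$. The following is the usual expansion of moments in cumulants.

**Lemma 2.3.** *For homogeneous linear forms $\lambda_1,\dots,\lambda_k$ in $\eta$,*
$$\big(e^{\mathcal H}\lambda_1\cdots\lambda_k\big)(0)=\sum_{\pi}\prod_{B\in\pi}\Big\langle\prod_{i\in B}\lambda_i\Big\rangle,$$
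*where $\pi$ ranges over the set partitions of $\{1,\dots,k\}$.*

*Proof.* The series $f=\exp(\sum_i\xi_i\lambda_i)$ is an eigenfunction of every $\partial_j$, and $f(0)=1$. So $(e^{\mathcal H}f)(0)=e^{\langle f\rangle}$ as formal series in $\xi$. Compare the coefficients of $\xi_1\cdots\xi_k$. ∎

## 3 Main Theorem and Proof Outline

**Theorem 3.1.** *Let $\mathbf w$ be any list of six algebraic weights. Then $\operatorname{Lattice}(\mathbf w)$ and $\operatorname{Wall}(\mathbf w)$ are #P-hard except in the following cases:*

1. *$c_1c_2=0$;*
2. *$a_1a_2b_1b_2=0$;*
3. *$a_1a_2+b_1b_2=c_1c_2$.*

*In all listed cases, both problems are computable in polynomial time.*

The second theorem concerns the XXZ Hamiltonian on an open chain of $L$ qubits,
$$H=\tfrac12\sum_{i=1}^{L-1}\big(\sigma^x_i\sigma^x_{i+1}+\sigma^y_i\sigma^y_{i+1}+\Delta\,\sigma^z_i\sigma^z_{i+1}\big).$$

**Theorem 3.2.** *Fix an algebraic number $\Delta$. The problem of computing $\langle y|H^k|x\rangle$, given $x,y\in\{0,1\}^L$ and $k$ in unary, is in polynomial time if $\Delta=0$. It is #P-hard if $\Delta\neq0$.*

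We divide the proof of Theorem 3.1 into three cases.

**Case I:** Some weight is zero. If $c_1c_2=0$, there is a product formula (Lemma 4.1). Otherwise we have a five-vertex model, and the partition function is a determinant of modified waves (Lemma 4.2).

**Case II:** All weights are nonzero, and $a_1a_2+b_1b_2=c_1c_2$. The partition function is a determinant of waves (Lemma 5.1).

**Case III:** All weights are nonzero, and $a_1a_2+b_1b_2\ne c_1c_2$. This is the main case.

1. Up to a known factor, $\operatorname{Wall}(\mathbf w)$ evaluates $P_K$ at admissible points, for a kernel with $\kappa\neq0$ (Section 6).
2. By Lemma 2.1, we can then evaluate $P_K$ along a curve on which pairs of coordinates collide.
3. One coefficient along this curve is a known nonzero multiple of $\operatorname{pm}(G)$ (Section 7).

Section 8 assembles the proof and derives some consequences. Theorem 3.2 is proved in Appendix A.

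## 4 Case I: At Least One Zero Weight

### 4.1 A turning weight is zero

**Lemma 4.1.** *If $c_1c_2=0$, then $\operatorname{Lattice}(\mathbf w)$ is in polynomial time.*

*Proof.* By symmetry assume $c_2=0$. Going right along a row, the edge value can then only change from 1 to 0. Going up a column, it can only change from 0 to 1. Call a row or column *active* if its two boundary values differ in this way. The partition function is 0 unless all other lines have equal boundary values and the numbers of active rows and active columns are the same, say $k$. The configurations then correspond to permutations $\pi$ of $\{1,\dots,k\}$, which record the positions of the $c_1$-vertices.

The product of the weights on inactive lines does not depend on $\pi$, and is easily computed. Indeed, the number of active rows that are occupied where they cross an inactive column equals the number of active columns to its right. The analogous statement holds for inactive rows.

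Each pair of active rows $i<i'$ accounts for two further vertices, $(i,\pi(i'))$ and $(i',\pi(i))$. They have total weight $a_1a_2$ if $\pi(i)<\pi(i')$, and $b_1b_2$ otherwise. The generating function of permutations by inversions gives the remaining factor
$$c_1^k\prod_{j=1}^k\ \sum_{i=0}^{j-1}(a_1a_2)^i(b_1b_2)^{j-1-i}. \qquad ∎$$

### 4.2 The five-vertex model

The next proof adapts Schütz's determinant for the exclusion process [23] to a rectangle with four arbitrary sides. Krattenthaler [16] gives related determinants for paths counted by turns.

**Lemma 4.2.** *If $a_1a_2b_1b_2=0$, then $\operatorname{Lattice}(\mathbf w)$ is in polynomial time.*

*Proof.* By symmetry assume $a_2=0$. The partition function is a homogeneous polynomial of degree $mn$ in the other five weights. By interpolation, it suffices to give an algorithm when $a_1=1$ and $b_1,b_2,c_1,c_2$ are positive integers that are part of the input. Put $\theta=c_1c_2-b_1b_2$.

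Record the values of a wave $F$ on the left edges as a power series $f(y)$, and those on the bottom edges as $g(x)$. Here $x$ marks the column and $y$ marks the row, both counted from 0, and we work modulo $x^m$ and $y^n$. Solving (1), the generating functions of $F$ on the north and east edges of the vertices are
$$\frac{c_1f+(b_1+\theta x)g}{Q}\quad\text{and}\quad\frac{(b_2+\theta y)f+c_2g}{Q},\qquad Q=(1-b_1y)(1-b_2x)-c_1c_2xy .$$
Define an invertible linear map on waves by
$$\Gamma(f,g)=\Big(\frac{c_1}{b_2+\theta y}\,f,\ \frac{b_1+\theta x}{c_2}\,g\Big).$$
The two generating functions show that $(\Gamma F)(\mathsf e)=F(\mathsf n)$ at every vertex. We claim that
$$\Psi(p)=\det\big[(\Gamma^{j-i}F_i)(p_j)\big]_{i,j=1}^q .$$
The right side satisfies (R0) and (R1) by linearity in each column. If $p_j=\mathsf n$ and $p_{j+1}=\mathsf e$, then columns $j$ and $j+1$ are equal, which gives (R2) with $a_2=0$.

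It remains to check the initial frontier. There, a row with $s_i$ on the left side vanishes on the bottom side, and conversely. So the determinant is 0 unless $p$ and $s$ have equally many left edges, and in that case it splits into two blocks. Reverse the order of the rows and columns of the left block. Each block then has the form
$$\det\big[\,[x^{p_j-s_i}]\,\varphi(x)^{j-i}\big],$$
where $p$ and $s$ are increasing integer sequences, $\deg\varphi\le1$ and $\varphi(0)\ne0$.

If $p_1<s_1$, the first column is zero. If $p_1>s_1$, then $p_j-s_1>j-1$ for all $j$, so the first row is zero. If $p_1=s_1$, the first column is $(1,0,\dots,0)^T$. By induction each block equals $\delta_{p,s}$. This proves the claim, and the determinant is computable in polynomial time. ∎

## 5 Case II: The Free-Fermion Condition

This case is an instance of the Lindström–Gessel–Viennot determinant [13].

**Lemma 5.1.** *If $a_1\neq0$ and $a_1a_2+b_1b_2=c_1c_2$, then $\operatorname{Lattice}(\mathbf w)$ is in polynomial time.*

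*Proof.* Scale the weights so that $a_1=1$. The function $\det[F_i(p_j)]$ equals $\delta_{p,s}$ on the initial frontier, and it satisfies (R0) and (R1). It satisfies (R2) because the linear map (1) has determinant $c_1c_2-b_1b_2=a_2$. Hence it equals $\Psi(p)$. ∎

## 6 Case III: The Operator Formula

In this section all six weights are nonzero. Put
$$A=\frac{a_1a_2}{b_1b_2},\qquad C=\frac{c_1c_2}{b_1b_2},\qquad K_0(z_1,z_2)=A+(C-A-1)z_1+z_1z_2 .$$
Then $K_0(1,1)=C$, so $K=K_0/C$ is a kernel. It has
$$\kappa=\frac{A(1+A-C)}{2C^3},\tag{2}$$
which is nonzero in Case III.

Consider an instance $y$ of $\operatorname{Wall}(\mathbf w)$, and let $N(\cdot)$ count the vertices of a given type in a configuration. Counting occupied south edges, occupied east edges, and turns gives
$$N(a_2)+N(b_1)+N(c_2)=\tbinom n2,\qquad N(a_2)+N(b_2)+N(c_2)=\sum_i(y_i-1),\qquad N(c_1)=N(c_2)+n .$$
There are $mn$ vertices in all. So the partition function is
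$$a_1^{\,mn-\binom n2-\sum y_i}\;b_1^{\binom n2}\;b_2^{\sum(y_i-1)}\;c_1^{\,n}\cdot T_n(y),\qquad T_n(y)=\sum_{\text{configurations}}A^{N(a_2)}C^{N(c_2)}.\tag{3}$$

Let $x_1<\dots<x_{n-1}$ be the columns of the occupied south edges of the top row. This row is valid exactly when $y_i\le x_i\le y_{i+1}$ for all $i$. The vertex in column $x_i$ has type $a_2$ if $x_i=y_i$, type $b_1$ if $x_i=y_{i+1}$, and type $c_2$ otherwise. Thus the configurations are the *monotone triangles* with bottom row $y$.

The next lemma is a weighted form of Fischer's formula [9, 10]. We include a proof in our normalization.

**Lemma 6.1.** *For admissible $y$, we have $T_n(y)=\prod_{i<j}K_0(E_i,E_j)\,V(y)\big/\prod_{i<j}(j-i)$.*

*Proof.* Recall that $V(y)/\prod_{i<j}(j-i)=\det\big[\binom{y_i}{j-1}\big]_{i,j=1}^n$. We use induction on $n$, the case $n=1$ being trivial. Put $\nabla_i=E_i-1$ and
$$W(x)=\det\Big[\binom{x_i}{j}\Big]_{i,j=1}^{n-1},\qquad \Phi=\prod_{i<j\le n-1}K_0(E_i,E_j)\,W .$$
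By induction, $T_{n-1}=\nabla_1\cdots\nabla_{n-1}\Phi$ at admissible points.

The number $T_n(y)$ is the sum of $T_{n-1}(x)$ over strictly increasing $x$ with $y_i\le x_i\le y_{i+1}$. The coordinate $x_i$ contributes the weight $A$, $C$ or $1$, according as it is at the left end, in the interior, or at the right end of its interval. Put
$$L(z)=K_0(z,1)=(C-A)z+A,\qquad R(z)=K_0(1,z)=z+C-1 .$$
For a function $f$ of one variable and integers $u<v$, telescoping gives
$$A\,\nabla f(u)+C\sum_{u<x<v}\nabla f(x)+\nabla f(v)=(R(E)f)(v)-(L(E)f)(u).\tag{4}$$

We remove the strictness condition by inclusion–exclusion over the events $x_i=x_{i+1}=y_{i+1}$. Two consecutive events are incompatible. Each chosen event contributes $-A\nabla_i\nabla_{i+1}$, evaluated at $x_i=x_{i+1}=y_{i+1}$. Each remaining variable is summed by (4).

In every resulting term, $x_i$ is evaluated at the left or the right end of its interval. Group the terms by the word in $\{\mathrm l,\mathrm r\}^{n-1}$ that records these choices. An occurrence of $\mathrm{rl}$ at positions $i,i+1$ arises either from (4) or from a chosen event. Distinct occurrences are disjoint, so each contributes the factor
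$$-R(E_i)L(E_{i+1})-A\nabla_i\nabla_{i+1}=-C\,K_0(E_{i+1},E_i).$$
The product of this factor with $\prod K_0$ is symmetric in $E_i$ and $E_{i+1}$, while $W$ is antisymmetric. Hence the group vanishes at $x_i=x_{i+1}$.

Only the words $\mathrm l^{k-1}\mathrm r^{n-k}$ remain. For such a word, $x$ is evaluated at $y^{(k)}$, the vector $y$ with $y_k$ deleted. Its contribution is
$$(-1)^{k-1}\prod_{i<k}K_0(E_i,1)\prod_{j>k}K_0(1,E_j)\prod_{\substack{i<j\\ i,j\ne k}}K_0(E_i,E_j)\;W(y^{(k)}).$$
Since $E_k$ fixes $W(y^{(k)})$, this is $\prod_{i<j}K_0(E_i,E_j)$ applied to $(-1)^{k-1}W(y^{(k)})$. Finally, $\sum_k(-1)^{k-1}W(y^{(k)})$ is the expansion of $\det\big[\binom{y_i}{j-1}\big]$ along its first column. ∎

## 7 Case III: Perfect Matchings from Crossing Chords

In this section $K$ is an arbitrary kernel over $\mathcal R$. Let $G=(\mathcal V,\mathcal E)$ be a simple graph with $N$ vertices and $M$ edges. Put $n=2N+3M$.

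### 7.1 The construction

We allocate the indices $1,\dots,n$ from left to right. For each vertex $v$ in turn, allocate an index $l_v$, then one index for each edge incident to $v$, and then an index $r_v$. Each edge $e$ has now received two indices, which we call $l_e<r_e$. Finally, allocate one more index $o_e$ to each edge, called its *anchor*.

Every $g\in\mathcal V\cup\mathcal E$ is now a *chord* with ends $l_g<r_g$. Let $I_g$ be the open interval between its ends. For distinct chords define
$$\chi(g,h)=\mathbf 1[l_g\in I_h]-\mathbf 1[r_g\in I_h].$$
This is $\pm1$ if the chords cross and 0 otherwise, and $\chi(h,g)=-\chi(g,h)$. An edge chord crosses exactly two vertex chords, namely those of its endpoints, and it does so with opposite signs. Edge chords may cross one another arbitrarily.

Number the chords by distinct integers $\nu_g\in\{1,\dots,N+M\}$. Put
$$\mu_e=1\quad(e\in\mathcal E),\qquad \mu_v=-4\kappa\sum_{e\in\mathcal E}\chi(e,v)\quad(v\in\mathcal V).$$
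For an indeterminate $t$, define the point $y(t)$ by
$$y_{l_g}=\nu_gt^{-3},\qquad y_{r_g}=\nu_gt^{-3}+\mu_gt,\qquad y_{o_e}=\nu_et^{-3}+t^{-2}.$$
As $t\to0$, the two ends of each chord collide. Different chords move far apart, and each anchor stays at an intermediate distance from its own chord.

Let $g(i)$ be the chord to which the index $i$ belongs, with $g(o_e)=e$. Put
$$\Lambda=\prod_{\substack{i<j\\ g(i)\ne g(j)}}(\nu_{g(j)}-\nu_{g(i)})\neq0,\qquad D=4M+3\Big(\binom n2-N-3M\Big).$$

### 7.2 The leading coefficient

**Lemma 7.1.** *The coefficient of $t^{N+M-D}$ in $P_K(y(t)-\gamma\omega)$ is $\Lambda\,(4\kappa)^N\operatorname{pm}(G)$.*

*Proof.* By Lemma 2.2, we must apply $e^{\mathcal H}$ to $V(y(t)+\eta)$ and set $\eta=0$. Put $\delta_g=\eta_{r_g}-\eta_{l_g}$. Sorting the factors of $V$ gives
$$\frac{t^D}{\Lambda}V(y(t)+\eta)=\prod_g(\mu_gt+\delta_g)\ \prod_{e}\prod_{i\in\{l_e,r_e\}}\big(1+O(t)+t^2(\eta_{o_e}-\eta_i)\big)\prod_{\substack{i<j\\g(i)\ne g(j)}}\big(1+O(t)+t^3\lambda_{ij}\big).\tag{5}$$
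Here each $\lambda_{ij}$ is a homogeneous linear form in $\eta$, and the terms $O(t)$ do not involve $\eta$. Expand (5) and apply Lemma 2.3. A term selects either $\mu_gt$ or $\delta_g$ for each chord, selects some further linear forms, and partitions all the selected forms into blocks.

*The terms of lowest order.* The forms $\delta_g$ involve pairwise disjoint sets of variables. By (H2), a block with nonzero value contains at most two of them. By (H1), such a block cannot consist of forms $\delta_g$ alone. It therefore contains a form from the second or third product in (5), which carries a factor $t^2$ or $t^3$.

So a block costs at least $t^2$ and serves at most two chords, while every chord outside the blocks costs $t$. Each nonzero term thus has order at least $N+M$. Equality requires that no $O(t)$ term is selected, and that every block has the form
$$\{\delta_g,\ \delta_h,\ \eta_{o_e}-\eta_i\},\qquad i\in\{l_e,r_e\}.$$

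*The value of a block.* By (H2), the term $\eta_{o_e}$ contributes nothing, and the block has value 0 unless $e\in\{g,h\}$. In particular, different blocks never compete for the same anchor factor. Suppose $g=e$. Summing over the two choices of $i$ gives
$$-\big\langle(\eta_{r_e}^2-\eta_{l_e}^2)(\eta_{r_h}-\eta_{l_h})\big\rangle .$$
By (H3), $\langle\eta_i^2\eta_j\rangle=2\kappa\operatorname{sgn}(j-i)$ for $i\ne j$. Hence $\langle\eta_i^2\delta_h\rangle=4\kappa\,\mathbf 1[i\in I_h]$ whenever $i$ is not an end of $h$. The displayed value is therefore $4\kappa\chi(e,h)$.

The total weight of pairing two chords is now as follows.

- For two vertex chords it is 0, since neither has an anchor.
- For two edge chords $e,e'$ it is $4\kappa(\chi(e,e')+\chi(e',e))=0$.
- For an edge chord $e$ and a vertex chord $v$ it is $4\kappa\chi(e,v)$.

*The sum over pairings.* Since $\mu_e=1$, the coefficient of $t^{N+M}$ has the following description. Each vertex $v$ either picks nothing, with weight $\mu_v$, or picks an incident edge $e$, with weight $4\kappa\chi(e,v)$. We sum the products of the weights over all choices in which no edge is picked twice.

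Apply inclusion–exclusion over sets $\mathcal M$ of edges required to be picked by both endpoints. Such a set must be a matching. Each of its edges contributes $(-1)(4\kappa)(-4\kappa)=(4\kappa)^2$. The coefficient is therefore
$$\sum_{\text{matchings }\mathcal M}(4\kappa)^{2|\mathcal M|}\prod_{v\text{ not covered by }\mathcal M}\Big(\mu_v+4\kappa\sum_e\chi(e,v)\Big).$$
Every factor in the product is 0, by the choice of $\mu_v$. Only the perfect matchings survive, and each contributes $(4\kappa)^N$. ∎

**Corollary 7.2.** *The element $(4\kappa)^N\operatorname{pm}(G)$ is an $\mathcal R$-linear combination of the values of $P_K$ at polynomially many admissible points. The points are computable, in unary, in polynomial time. The combination is computable with polynomially many operations in $\mathcal R$.*

*Proof.* The point $y(t)-\gamma\omega$ is a combination of five integer vectors with entries of absolute value at most $n$. The coefficients are $t^{-3}$, $t^{-2}$, $t$, $-4\kappa t$ and $-\gamma$. Apply Lemma 2.1, substitute these coefficients, and use Lemma 7.1. ∎

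For the two rings $\mathcal R$ that we use, all numbers in this computation have polynomial bit length.

## 8 Proof of Main Theorem

The problem $\operatorname{Wall}(\mathbf w)$ is a restriction of $\operatorname{Lattice}(\mathbf w)$. If some weight is zero, both are in polynomial time by Lemmas 4.1 and 4.2. If no weight is zero and $a_1a_2+b_1b_2=c_1c_2$, both are in polynomial time by Lemma 5.1.

In the remaining case, let $K=K_0/C$. By (3) and Lemma 6.1, an oracle for $\operatorname{Wall}(\mathbf w)$ evaluates $P_K$ at any admissible point $y$, on taking $m=y_n$. By (2), $\kappa\neq0$. Corollary 7.2 now computes $\operatorname{pm}(G)$ for every simple graph $G$. Hence both problems are #P-hard. ∎

### 8.1 Consequences

The hard instances can be made square by adding $m-n$ rows at the bottom, with empty boundary edges. All the new vertices are forced to have type $a_1$.

**Corollary 8.1.** *The following problems are #P-complete.*

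1. *Counting the monotone triangles with a bottom row given in unary.*
2. *Counting the proper 3-colorings of a square grid graph that extend a given coloring of its boundary cycle.*

*Proof.* Both problems are in #P. Take all six weights equal to 1. Part 1 is then Theorem 3.1. For part 2, use Lenard's correspondence [18]. Color the faces, including the ring of boundary faces, by residues modulo 3. The color increases by 1 when an arrow is crossed from its left to its right. Once one boundary face is colored, this is a bijection between configurations with a given boundary condition and proper colorings with the corresponding boundary colors. ∎

**Corollary 8.2.** *Fix an algebraic number $q\notin\{0,1,-1\}$. Evaluating the Hall–Littlewood polynomial $P_\lambda(x_1,\dots,x_n;q)$ at $x_1=\dots=x_n=1$, with $\lambda$ in unary, is #P-hard.*

*Proof.* Let the parts of $\lambda$ be $y_1<\dots<y_n$. By definition [20, Chapter III], $P_\lambda$ is the sum over all permutations of the variables of
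$$x^y\prod_{i<j}\frac{x_j-qx_i}{x_j-x_i}.$$
Expand the numerator and use $\lim_{x\to(1,\dots,1)}\det[x_i^{y_j}]/V(x)=V(y)/\prod_{i<j}(j-i)$. The value is a known nonzero multiple of $P_K(y)$, where $K=(z_2-qz_1)/(1-q)$. This kernel has $\kappa=q(1+q)/(2(1-q)^3)\ne0$, so Corollary 7.2 applies. ∎

The zero-field eight-vertex model has $a_1=a_2=a$, $b_1=b_2=b$ and $c_1=c_2=c$. It also allows the local configurations 1100 and 0011, each with weight $d$.

**Corollary 8.3.** *Suppose $abcd=0$. The zero-field eight-vertex model on rectangles with a given boundary condition is #P-hard if exactly one weight is zero and $a^2+b^2\ne c^2+d^2$. Otherwise it is in polynomial time.*

*Proof.* Complementing the horizontal edges exchanges $a\leftrightarrow b$ and $c\leftrightarrow d$. Next, complement $\mathsf w,\mathsf n$ at the even vertices and $\mathsf s,\mathsf e$ at the odd vertices. This is the {\sc Even Coloring} transformation of [7] and [4, Section 6.1], and it exchanges $a\leftrightarrow c$ and $b\leftrightarrow d$. Both operations map boundary conditions to boundary conditions, and both preserve the equation $a^2+b^2=c^2+d^2$. So we may assume $d=0$ and apply Theorem 3.1. ∎

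**Remark.** The eight-vertex model with $abcd\neq0$ is not classified here. Its occupied edges are not conserved, and we have no analogue of Lemma 6.1. Our results also concern exact evaluation only.

## Appendix A: The Heisenberg Chain

We prove Theorem 3.2, regarding the ones of a word as particles.

If $\Delta=0$, the particles are free fermions. Then $\langle y|e^{\tau H}|x\rangle$ is a minor of $e^{\tau J}$, where $J$ is the adjacency matrix of the path on $L$ vertices. Its Taylor coefficients are computable in polynomial time. From now on let $\Delta\ne0$.

Let $H_0$ act on configurations $y_1<\dots<y_n$ of $n$ particles on $\mathbb Z$. It has entry 1 for each move of a particle to a vacant neighboring site. Its diagonal entry is $2\Delta$ times the number of adjacent pairs of particles. While the two end sites of the chain are empty, $H-H_0$ is a known scalar. By padding the words with zeros and using the binomial theorem, the oracle gives polynomially many Taylor coefficients of
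$$\psi(y)=\langle y|e^{\tau H_0}|x\rangle,\qquad x=(-(n-1),\dots,-1,0).$$
We recover a polynomial $P_K$ from the behavior of $\psi$ far from the origin.

### A.1 A Bethe expansion

Let $J_l$ be the coefficient of $z^l$ in $e^{\tau(z+1/z)}$. It is a power series in $\tau$ of order $|l|$. For integers $p_1>\dots>p_n\ge0$, put $|p|=\sum_ip_i$ and $\Phi_p(y)=\det[J_{y_j+p_i}]_{i,j=1}^n$. Let
$$K_1(z_1,z_2)=1-2\Delta z_1+z_1z_2,\qquad \mathcal K=\prod_{i<j}K_1(E_i,E_j),\qquad p^0=(n-1,\dots,1,0).$$

**Lemma A.1.** *There are constants $c_p$, with $c_{p^0}=1$, such that $\psi(y)=\sum_pc_p\,\mathcal K\Phi_p(y)$ for all increasing $y$. The sum converges as a formal power series in $\tau$.*

*Proof.* This is the coordinate Bethe ansatz [3]. Each $\phi=\mathcal K\Phi_p$ satisfies $\partial_\tau\phi=\sum_j(E_j+E_j^{-1})\phi$ on $\mathbb Z^n$. The operator $K_1(E_{i+1},E_i)\mathcal K$ is symmetric in $E_i$ and $E_{i+1}$, and $\Phi_p$ is antisymmetric. Hence
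$$\phi(\dots,y,y,\dots)+\phi(\dots,y+1,y+1,\dots)=2\Delta\,\phi(\dots,y,y+1,\dots).$$
So the forbidden moves supply exactly the diagonal term, and $\partial_\tau\phi=H_0\phi$ on increasing vectors.

The operator $\mathcal K$ is 1 plus monomials of positive degree in the shifts. At $\tau=0$, the restriction of $\mathcal K\Phi_p$ to increasing vectors is therefore the indicator function of $-p$, plus a finite combination of indicator functions of vectors $-p'$ with $p'_n\geq0$ and $|p'|>|p|$. Inverting this unitriangular system gives the initial value $\delta_{y,x}$. There are finitely many $p$ for each value of $|p|$, and the order of $\mathcal K\Phi_p(y)$ in $\tau$ tends to infinity with $|p|$. ∎

### A.2 The far-field limit

Let $\rho(s)=s+O(s^3)$ be the power series defined by $\rho=s/(1+s\rho)$. Over $\mathbb F[[s]]$, define the kernel
$$K(z_1,z_2)=\frac{K_1(\rho z_1,\rho z_2)}{K_1(\rho,\rho)},\qquad\text{which has}\qquad \kappa=\frac{\Delta\rho^3}{K_1(\rho,\rho)^3}=\Delta s^3+O(s^4).$$

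**Lemma A.2.** *For each $n$ there is a series $u(s)=1+O(s)$ with the following property. Given an admissible $\eta\in\mathbb Z^n$ and $k$, both in unary, we can compute $u(s)P_K(\eta)$ modulo $s^k$ in polynomial time with the oracle.*

*Proof.* For $l\ge1$ put $r(l)=J_l/J_{l-1}$. Differentiating $e^{\tau(z+1/z)}$ in $z$ gives $lJ_l=\tau(J_{l-1}-J_{l+1})$. Thus
$$r(l)=\frac{\tau/l}{1+(\tau/l)\,r(l+1)},\qquad \frac{J_{Y+j}}{J_Y}=\prod_{l=1}^{j}r(Y+l)\quad(Y,j\geq 0).\tag{6}$$
Write $Y+\eta$ for the vector with entries $Y+\eta_j$. For integers $Y\geq0$, let $f_d(Y)$ be the coefficient of $\tau^d$ in $\psi(Y+\eta)/J_Y^n$.

By Lemma A.1 and (6), $f_d(Y)$ is a fixed polynomial of degree at most $d$ in $1/(Y+1),\dots,1/(Y+2d)$. Multiplying it by $\prod_{l=1}^{2d}(Y+l)^d$ gives a polynomial in $Y$ of degree at most $2d^2$. Each value $f_d(Y)$ needs only the coefficients of $\psi$ up to order $nY+d$. So we can determine the rational function $f_d$ by interpolation.

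Now put $\tau=sY$ and $\epsilon=1/Y$, and expand each coefficient of $s^d$ around $\epsilon=0$. By (6), $r(Y+l)=\varrho(\epsilon l)$, where $\varrho(\xi)\in\mathbb Q[[\xi,\epsilon,s]]$ is the unique solution of
$$\varrho(\xi)=\frac{s}{1+\xi+s\,\varrho(\xi+\epsilon)} .$$
At $\xi=\epsilon=0$ it equals $\rho$. Put $F_j(\xi)=\prod_{l=1}^j\varrho(\xi+\epsilon l)$. By antisymmetry,
$$\det[F_{p_i}(\xi_j)]=V(\xi)\,G_p(\xi,\epsilon,s)$$
for a power series $G_p$, which is divisible by $s^{|p|}$. For any nonnegative integer vector $\eta'$, with coordinate sum $|\eta'|$, it follows that
$$\frac{\Phi_p(Y+\eta')}{J_Y^n}=\prod_jF_{\eta'_j}(0)\cdot\det[F_{p_i}(\epsilon\eta'_j)]=\epsilon^{\binom n2}\Big(\rho^{|\eta'|}\,V(\eta')\,G_p(0,0,s)+O(\epsilon)\Big).$$
Apply $\mathcal K$ and sum over $p$. With $U(s)=\sum_pc_pG_p(0,0,s)$, we obtain
$$\sum_d s^d\lim_{Y\to\infty}Y^{d+\binom n2}f_d(Y)=U(s)\,\rho^{|\eta|}\,K_1(\rho,\rho)^{\binom n2}\,P_K(\eta).\tag{7}$$
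We can compute the left side to any polynomial order.

The vector $p^0$ is the unique minimizer of $|p|$, and $|p^0|=\binom n2$. At $\epsilon=0$, the term of lowest order in $s$ in $F_j(\xi)$ is $s^j(1+\xi)^{-j}$. Also
$$\det\big[(1+\xi_j)^{-(n-i)}\big]=V(\xi)\prod_j(1+\xi_j)^{1-n}.$$
Hence $U(s)=s^{\binom n2}u(s)$ with $u(s)=1+O(s)$. Dividing (7) by the known factors proves the lemma. ∎

*Proof of Theorem 3.2.* Given a graph $G$ with $N$ vertices, apply Corollary 7.2 over $\mathcal R=\mathbb F[s]/(s^{3N+1})$. Use the values $u(s)P_K(\eta)$ from Lemma A.2 in place of $P_K(\eta)$. By linearity, the result is
$$u(s)(4\kappa)^N\operatorname{pm}(G)=(4\Delta)^N\operatorname{pm}(G)\,s^{3N}\quad\text{in }\mathcal R .$$
Since $\Delta\neq0$, this determines $\operatorname{pm}(G)$. ∎

For $\Delta=1$, the operator $H$ differs by a scalar from the sum of the adjacent transpositions. So counting the sequences of $k$ adjacent transpositions that carry one binary word to another, with $k$ in unary, is #P-complete.
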